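\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short count of monic abelian cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that the number of irreducible monic cubics with integer coefficients in $[-X,X]$ and cyclic Galois group has order of magnitude $X(\log X)^3$. This is the corrected form, due to Wang and Xiao, of a theorem of Xiao, whose original upper bound $O(X(\log X)^2)$ is false. We then extend the argument to obtain an asymptotic formula.
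\end{abstract}

\maketitle

\section{Introduction}

Order the monic integer polynomials $f$ of degree $n$ by the box height $H(f)$, the largest absolute value of a non-leading coefficient. Hilbert's irreducibility theorem implies that almost all of them have Galois group $S_n$. For $n \geq 3$, van der Waerden conjectured and Bhargava \cite{Bha} proved that there are $O_n(X^{n-1})$ exceptions with $H(f) \leq X$. Much less is known about how often a given transitive group occurs. The first case is that of the \emph{abelian cubics}, by which we mean the irreducible monic cubics in $\bZ[x]$ with Galois group $C_3$. Let $\N(X)$ be the number of these with $H(f) \leq X$.

Chow and Dietmann \cite{CD} showed that $\N(X) \ll_\ep X^{3/2+\ep}$. The main theorem of Xiao \cite[Theorem 1.1]{Xiao} asserts that, for large $X$,
\begin{equation} \label{claim}
2X \leq \N(X) \ll X(\log X)^2.
\end{equation}
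\emph{The upper bound in \eqref{claim} is false}, so it cannot be reproved as stated. Remark \ref{false} refutes it in a few lines. A logarithm is lost at the end of \cite[\S 4.1]{Xiao}, where a bound $O(X)$ is summed over three dyadic parameters. Our first aim is a simple proof of the correct statement, which is sharp and contains the lower bound in \eqref{claim}.

\begin{theorem} \label{main}
For all sufficiently large $X$ we have
\[ X(\log X)^3 \ll \N(X) \ll X(\log X)^3. \]
\end{theorem}

Anderson, Chow, Dietmann, Hokken and Koymans \cite[\S 1]{ACDHK} report that this correction was recently proved by Wang and Xiao \cite{WX}, and we claim no priority for it. We know \cite{WX} only through that report, so we can compare our proof with the one in \cite{Xiao} but not with theirs.

We describe a cubic by its trace $t$ and by the Lagrange resolvent $\theta$ of its roots, \emph{taken in decreasing order of absolute value}. The trivial inequality $|f(i)| \leq 4X$ then bounds the number of traces that can accompany a given $\theta$, and it remains to count resolvents in a rectangle. This replaces the Hessian covariants, the three families of normal forms, the trigonometric solution of the cubic and the case analysis of nearly equal roots in \cite{Xiao}. The proof also shows what survives of \eqref{claim}: the bound $O(X(\log X)^2)$ holds uniformly in each dyadic range of conductors (Remark \ref{conductor}).

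We keep two ideas from the earlier proofs. One is factorization over the Eisenstein integers, which is classical and is used in both \cite{CD} and \cite{Xiao}. The other, from \cite[\S 4.1]{Xiao}, is to fix the shorter of two Eisenstein integers and count the longer one in a sector. Our use of $f(i)$ stands in for the Mahler measure, which Lemke Oliver and Thorne \cite{LOT} used to count the polynomials defining a fixed field.

The same coordinates lead to an asymptotic formula. Put
\[ \fS = \prod_{p \equiv 2 \ (3)} \left(1 - \frac{1}{p^2}\right) \prod_{p \equiv 1 \ (3)} \left(1 - \frac{3}{p^2} + \frac{2}{p^3}\right). \]

\begin{theorem} \label{asymp}
As $X \to \infty$ we have
\[ \N(X) \sim \frac{484\sqrt{3}\,\pi}{6561}\, \fS\, X(\log X)^3. \]
\end{theorem}

The leading constant is about $0.258$. An asymptotic formula for $D_4$ quartics with arbitrary leading coefficient is proved in \cite{ACDHK}. According to that paper, none was known in the monic box model for any transitive group other than $S_n$. The product $\fS$ already occurs in the work of Bhattacharya and O'Desky \cite{BO}, who count abelian cubics of trace one by a height equivalent to $|\theta|$.

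Section \ref{param} sets up the parametrization and Section \ref{box} proves Theorem \ref{main}. Section \ref{sectors} is needed only for Theorem \ref{asymp}. No result from the papers above is used in the proofs.

\section{Parametrizing abelian cubics by their resolvents}
\label{param}

Let $\omega = e^{2\pi i/3}$, $\lambda = \omega - \ol\omega = \sqrt{-3}$ and $\cO = \bZ[\omega]$. Let $\Gamma$ be the set of $\gamma \in \cO$ whose norm $|\gamma|^2$ is squarefree and prime to $3$. For $(r_0,r_1,r_2) \in \bR^3$ put
\[ t = r_0 + r_1 + r_2, \qquad \theta = r_0 + \omega r_1 + \omega^2 r_2. \]
We call $\theta$ the \emph{resolvent}. The map to $(t,\theta) \in \bR \times \bC$ is a linear isomorphism, with inverse
\begin{equation} \label{inverse}
3r_j = t + 2\re(\omega^{-j}\theta).
\end{equation}
The numbers $3r_j - t$ are the roots of $y^3 - 3Iy - J$, where $I = |\theta|^2$ and $J = \theta^3 + \ol\theta^3$. Hence the $r_j$ are the roots of
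\begin{equation} \label{poly}
f_{t,\theta}(x) = x^3 - tx^2 + \frac{t^2 - I}{3}\, x - \frac{t^3 - 3It + J}{27}.
\end{equation}
Every abelian cubic has this form, because a Galois field of odd degree is totally real.

\begin{proposition} \label{res}
If $f_{t,\theta}$ is an abelian cubic, then $t \in \bZ$, $\theta \notin \cO$ and
\begin{equation} \label{shape}
\theta^3 = \gamma^2 \ol\gamma \beta^3, \qquad \gamma \in \Gamma, \quad \beta \in \cO \setminus \{0\},
\end{equation}
where $\theta$ determines $\gamma$ up to a unit. Conversely, if $f_{t,\theta} \in \bZ[x]$, $\theta^3 \in \cO$ and $\theta \notin \cO$, then $f_{t,\theta}$ is an abelian cubic.
\end{proposition}

\begin{proof}
We have $t, I \in \bZ$ by \eqref{poly}, and $\theta \notin \cO$ by \eqref{inverse}, as the roots are irrational. An automorphism of $\ol\bQ$ fixing $\omega$ permutes the roots cyclically, so it fixes the algebraic integer $\theta^3$. Thus $\theta^3$ is an element of $\cO$ of norm $I^3$.

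Write $\theta^3 = z\beta^3$ with $z \in \cO$ cubefree. Since $|z|^2$ is a cube, no inert or ramified prime divides $z$, and each conjugate pair of split primes occurs with exponents $(0,0)$, $(2,1)$ or $(1,2)$. So $z = u\gamma_0^2\ol{\gamma_0}$, where $u$ is a unit and $\gamma_0$ is the product of the primes of exponent $2$. Take $\gamma = u\gamma_0$. In any representation \eqref{shape}, the primes dividing $\gamma$ are those whose exponent in $\theta^3$ is $2$ modulo $3$, which gives the uniqueness.

Conversely, if $\theta^3 \in \cO$ then $\theta^3 - \ol\theta^3 = v\lambda$ with $v \in \bZ$, and $f_{t,\theta}$ has discriminant $(4I^3 - J^2)/27 = (v/3)^2$. A monic integer cubic with square discriminant is either abelian or has three integer roots. In the second case $\theta \in \cO$.
\end{proof}

\section{Counting abelian cubics in a box}
\label{box}

We first count resolvents in a rectangle, and then count the traces for each resolvent. Call a nonzero element of $\cO$ \emph{primitive} if no rational integer greater than $1$ divides it. The elements of $\Gamma$ are primitive.

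\begin{lemma} \label{spacing}
There are $O(1 + \delta P)$ primitive $\xi \in \cO$ with $|\xi|^2 \leq P$ and with $\arg \xi$ in a given arc of length $\delta$.
\end{lemma}

\begin{proof}
If $\xi$ and $\xi' \neq \pm\xi$ are two such elements, then $\im(\ol\xi\xi')$ is a nonzero integer multiple of $\sqrt3/2$. Their arguments therefore differ by at least $\sqrt3/(2P)$.
\end{proof}

\begin{proposition} \label{rect}
Let $A, B, Q \geq 1$. There are $O(AB)$ complex numbers $\theta$ of the form \eqref{shape} with
\begin{equation} \label{cell}
A \leq |\theta| < 2A, \qquad B \leq 1 + |\im\theta| < 2B, \qquad Q \leq |\gamma|^2 < 2Q.
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta = B/A$, and write $\beta = m\xi$ with $m$ a positive integer and $\xi$ primitive. Since $|\theta| = m|\gamma\xi|$, we have $|\xi|^2 \leq P_m := 4A^2/(m^2Q)$. Also $\arg\gamma + 3\arg\xi \equiv 3\arg\theta \pmod{2\pi}$, and this lies within $O(\delta)$ of a multiple of $\pi$. So each of $\gamma, \xi$ confines the argument of the other to at most six arcs of length $O(\delta)$.

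Fix $m$. By Lemma \ref{spacing}, choosing $\gamma$ first gives $O(Q(1+\delta P_m))$ pairs, and choosing $\xi$ first gives $O(P_m(1+\delta Q))$. Each pair gives three values of $\theta$, so the total is
\[ \ll \sum_{m \geq 1} \bigl(\delta Q P_m + \min\{Q,P_m\}\bigr) \ll \delta A^2 + \int_0^\infty \min\left\{Q, \frac{A^2}{s^2Q}\right\} ds = AB + 2A. \qedhere \]
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{main}} \label{upper}

Let $f$ be an abelian cubic with $H(f) \leq X$. Label its roots so that $|r_0| \geq |r_1| \geq |r_2|$. Then
\begin{equation} \label{mahler}
\prod_{j} \max\{1,|r_j|\} \leq \prod_j |i - r_j| = |f(i)| \leq 4X.
\end{equation}
Let $A, B, Q \geq 1$ be the powers of $2$ for which \eqref{cell} holds. Since $|\theta| \leq 3|r_0|$ and $|\im\theta| = \frac{\sqrt3}{2}|r_1 - r_2| \leq \sqrt3\,|r_1|$, we obtain
\begin{equation} \label{key}
AB \max\{1,|r_2|\} \leq 36X.
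\end{equation}
Thus, given $\theta$, the integer $t = 3r_2 - 2\re(\omega\theta)$ takes $O(X/(AB))$ values. By Proposition \ref{rect}, each triple $(A,B,Q)$ accounts for $O(X)$ cubics. As $A, B \leq 36X$ and $Q \leq 4A^2$, there are $O((\log X)^3)$ triples. \qed

\begin{remark} \label{conductor}
If $K$ is the splitting field of $f$, then $K(\omega) = \bQ(\omega,\theta)$. By Kummer theory a prime $p \neq 3$ ramifies in $K$ exactly when it divides $|\gamma|^2$, so $K$ has conductor $|\gamma|^2$ or $9|\gamma|^2$. Restricting the conductor to a dyadic range therefore leaves $O(1)$ values of $Q$, and $O(X(\log X)^2)$ cubics.
\end{remark}

\subsection{Proof of the lower bound in Theorem \ref{main}}

Define the integer $n$ by $2^{n+3} \leq X < 2^{n+4}$, and consider the boxes
\begin{equation} \label{boxes}
\prod_{j=0}^{2} \bigl[2^{k_j}, 2^{k_j+1}\bigr), \qquad k_j \in \bZ, \quad k_0 > k_1 > k_2 \geq n/4, \quad k_0 + k_1 + k_2 = n.
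\end{equation}
There are $\gg (\log X)^2$ of them. They are disjoint, and each has volume $\gg X$ and sides $\gg X^{1/4}$. For large $X$ their points satisfy $r_0 > r_1 > r_2 \geq 3$. So distinct points give distinct polynomials $\prod_j (x - r_j)$, each of height $r_0r_1r_2 \leq X$.

For each $\gamma \in \Gamma$ with $1 < |\gamma| \leq X^{1/8}$, choose a cube root $\rho$ of $\gamma^2\ol\gamma$. Let $\Lambda_\gamma \subset \bR^3$ be the lattice defined by $(t,\theta) \in 3\bZ \times 3\rho\cO$. It has a fundamental cell of volume $\asymp |\gamma|^2$ and diameter $O(|\gamma|) = O(X^{1/8})$. Hence it has $\gg X/|\gamma|^2$ points in each box.

At such a point we have $3 \mid t$, $9 \mid I$ and $27 \mid J$, so $f_{t,\theta} \in \bZ[x]$. Also $\theta \notin \cO$, because $\theta \neq 0$ and $\gamma^2\ol\gamma$ is not a cube in $\bQ(\omega)$. By Proposition \ref{res}, $f_{t,\theta}$ is an abelian cubic, and it arises from at most six $\gamma$. Therefore
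\[ \N(X) \gg X(\log X)^2 \sum_{\gamma \in \Gamma,\ 1 < |\gamma| \leq X^{1/8}} |\gamma|^{-2}. \]

It remains to show that the sum is $\gg \log X$. From a nonzero $\xi \in \cO$ remove the largest rational integer factor, then the largest square factor, and then $\lambda$ if it is present. This gives $\xi = m\nu^2\lambda^e\gamma$ with $e \in \{0,1\}$ and $\gamma \in \Gamma$. Since $\sum m^{-2}$ and $\sum |\nu|^{-4}$ converge,
\[ \log X \ll \sum_{0 < |\xi| \leq X^{1/8}} |\xi|^{-2} \ll \sum_{\gamma \in \Gamma,\ |\gamma| \leq X^{1/8}} |\gamma|^{-2}. \]
The units contribute $O(1)$, and Theorem \ref{main} is proved. \qed

\begin{remark} \label{false}
The failure of \eqref{claim} can be seen without any parametrization. For a prime $p \equiv 1 \pmod 3$, the cubic subfield of the $p$-th cyclotomic field has discriminant $p^2$, so its integers form a lattice of covolume $p$ in $\bR^3$. Once $X$ is large in terms of $p$, the boxes \eqref{boxes} contain at least $c_0X(\log X)^2/p$ of its points, with $c_0 > 0$ absolute. These give distinct abelian cubics of height at most $X$ defining that field. Since $\sum_{p \equiv 1 \ (3)} 1/p$ diverges, $\N(X)/(X(\log X)^2) \to \infty$.
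\end{remark}

\section{Counting resolvents in narrow sectors}
\label{sectors}

Let $\Theta$ be the set of $\theta$ such that $f_{t,\theta}$ is an abelian cubic for some $t$. We shall deduce Theorem \ref{asymp} from the following equidistribution statement.

\begin{proposition} \label{equi}
Let $\ep > 0$ and $A \geq 3$, and let $\cI$ be an arc of length $\delta$ with $A^{\ep-1} \leq \delta \leq 1/3$. Then
\[ \#\{\theta \in \Theta : |\theta| \leq A,\ \arg\theta \in \cI\} = \frac{\kappa}{2}\, \delta A^2 \log A + O_\ep(\delta A^2), \qquad \kappa = \frac{88\pi}{243}\,\fS. \]
\end{proposition}

The proof needs two lemmas. The first settles integrality at the prime $3$. Recall that every element of $\cO$ prime to $\lambda$ is congruent modulo $3$ to exactly one unit.

\begin{lemma} \label{three}
Suppose that \eqref{shape} holds. If $3 \mid \beta$ or $\gamma \equiv \pm 1 \pmod 3$, then the $t$ with $f_{t,\theta} \in \bZ[x]$ form one residue class modulo $3$. Otherwise there are no such $t$.
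\end{lemma}

\begin{proof}
Here $I, J \in \bZ$. By \eqref{poly}, integrality forces $t \equiv t^3 \equiv -J \pmod 3$. Replacing $t$ by $t+3$ translates the roots by $1$. So only existence is in question, and we may take $t \in \{0,\pm1\}$. If $3 \mid \beta$, then $t = 0$ works.

Otherwise $\beta = \beta_1$ or $\beta = \lambda\beta_1$ with $\lambda \nmid \beta_1$. Write $\gamma^2\ol\gamma\beta_1^3 = u + v\omega$ with $u,v \in \bZ$. This number is $\pm\gamma$ modulo $3$, so $\gamma \equiv \pm 1 \pmod 3$ if and only if $3 \mid v$.

If $\beta = \lambda\beta_1$, then $3 \mid I$ and $J = 9v$. Thus $t = 0$, and integrality means $3 \mid v$. If $\beta = \beta_1$, then $I \equiv 1 \pmod 3$, so $t = \pm1$. One of these values works exactly when $J \equiv \pm(3I-1) \pmod{27}$, that is, when $J^2 \equiv (3I-1)^2 \pmod{27}$. Since
\[ 4I^3 - (3I-1)^2 = (I-1)^2(4I-1) \equiv 0 \pmod{27} \]
and $4I^3 - J^2 = 3v^2$, this again means $3 \mid v$.
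\end{proof}

The second lemma refines the count in Proposition \ref{rect}.

\begin{lemma} \label{pairs}
For $A \geq 1$ and an arc $\cI$ of length $0 < \delta \leq 1$, let $E(A,\cI)$ be the number of $(\gamma,\beta) \in (1+3\cO) \times \cO$ with $0 < |\gamma\beta| \leq A$ and $\arg(\gamma\beta^3) \in \cI$. Then
\[ E(A,\cI) = \frac{4\pi}{27}\, \delta A^2 \log A + O\bigl(\delta A^2 + A(1+\delta A)^{1/2}(\log 2A)^2\bigr). \]
\end{lemma}

\begin{proof}
The sets $L_1 = 1+3\cO$ and $L_2 = \cO$ have densities $d_1 = 2/(9\sqrt3)$ and $d_2 = 2/\sqrt3$ in the plane. Put
\[ F(\phi) = \sum_{v \in \cO,\ 0 < |v| \leq A} \frac{1}{|v|^2} \min\left\{1, \frac{\delta^2}{\sin^2(\arg v - \phi)}\right\}. \]
Let $S$ be a sector with vertex $0$, radius $R \leq A$ and angle at most $\delta$, containing the direction $\phi$. We claim that
\begin{equation} \label{one sector}
\#(S \cap L_k) = d_k \operatorname{area}(S) + O\bigl(1 + RF(\phi)^{1/2}\bigr) \qquad (k = 1,2).
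\end{equation}
The linear map $T : e^{i\phi}(x+iy) \mapsto (x/R, y/(\delta R))$ sends $S$ into $[-1,1]^2$. Let $Tv$ be a shortest nonzero vector of $T\cO$, of length $\mu$. The vectors of a reduced basis of $T\cO$ have length at least $\mu$ and meet at an angle between $\pi/3$ and $2\pi/3$. In the coordinates of this basis, $TS$ is convex of diameter $O(1/\mu)$, and $TL_k$ is $\bZ^2$ or a coset of $3\bZ^2$. So the error in \eqref{one sector} is $O(1+1/\mu)$. Now
\[ \mu \geq \frac{|v|}{R} \max\left\{1, \frac{|\sin(\arg v - \phi)|}{\delta}\right\}. \]
Thus $\mu > 1$ if $|v| > A$, and $\mu^{-2} \leq R^2F(\phi)$ otherwise. This proves the claim.

We count the pairs with $|\gamma|^2 \leq A$, add those with $|\beta|^2 \leq A$, and subtract those satisfying both conditions. Fix $\phi_0 \in \cI$. In the first count, each $\gamma$ confines $\beta$ to three sectors of radius $A/|\gamma|$ and angle $\delta/3$, containing the directions $(\phi_0 - \arg\gamma + 2\pi j)/3$. In the second, each $\beta$ confines $\gamma$ to a sector of radius $A/|\beta|$ and angle $\delta$, containing the direction $\phi_0 - 3\arg\beta$. Since
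\[ \sum_{\eta \in L_k,\ 0 < |\eta|^2 \leq A} |\eta|^{-2} = \pi d_k \log A + O(1), \]
the area terms in each count add up to $\frac{\pi}{2} d_1d_2\, \delta A^2\log A + O(\delta A^2)$, and $d_1d_2 = 4/27$. The third count is the first with every radius reduced to $\sqrt A$, and its area terms total $O(\delta A^2)$.

To sum the errors in any of the three counts, write the fixed variable as $m\xi$, with $m \geq 1$ and $\xi$ primitive, so that $|\xi|^2 \leq A$. Treating each $j$ separately, the direction $\phi_\xi$ depends only on $\xi$. By Lemma \ref{spacing}, any arc of length $\delta$ contains $\phi_\xi$ for $O(1+\delta A)$ values of $\xi$. For each $v$, divide the circle into arcs of length $\asymp \delta$. On the $\ell$-th nearest arc to the directions of $\pm v$, the minimum in the definition of $F$ is $O(\ell^{-2})$. Hence
\[ \sum_\xi F(\phi_\xi) \ll (1+\delta A)\log 2A. \]
By the Cauchy--Schwarz inequality, the errors from \eqref{one sector} total
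\[ \ll A + \sum_{m \leq A} \frac{A}{m} \sum_\xi \frac{F(\phi_\xi)^{1/2}}{|\xi|} \ll A(1+\delta A)^{1/2}(\log 2A)^2. \qedhere \]
\end{proof}

\subsection{Proof of Proposition \ref{equi}}

The multiplicative monoid $1+3\cO$ has unique factorization into primes. On it, write the indicator function of $\Gamma$ as a convolution $1 * h$. The local generating polynomial of $h$ is $1-x$ at an inert prime, and
\[ (1+x+y)(1-x)(1-y) = 1 - x^2 - xy - y^2 + x^2y + xy^2 \]
at a pair of split primes. Hence $\sum |h(d)||d|^{-s}$ converges for $s > 1$, and $\sum h(d)|d|^{-2} = \fS$.

Let $E^*(A,\cI)$ count the pairs in Lemma \ref{pairs} that have $\gamma \in \Gamma$. For $A^{\ep-1} \leq \delta \leq 1$, that lemma gives
\begin{equation} \label{sieved}
E^*(A,\cI) = \sum_{|d| \leq A} h(d)\, E\bigl(A/|d|, \cI - \arg d\bigr) = \frac{4\pi}{27}\,\fS\, \delta A^2\log A + O_\ep(\delta A^2),
\end{equation}
since its second error term contributes $\ll_\ep A^{1+\ep/2}(\delta A)^{1/2} \leq \delta A^2$.

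By Proposition \ref{res} and Lemma \ref{three}, $\Theta$ consists of those $\theta \notin \cO$ for which
\[ \theta^3 = \omega^k\gamma^2\ol\gamma\beta^3, \qquad \gamma \in \Gamma \cap (1+3\cO), \quad \beta \in \cO \setminus \{0\}, \quad k \in \{0,1,2\}, \]
with $3 \mid \beta$ if $k \neq 0$. Here $\theta$ determines $\gamma$, and also $k$, because $\omega$ is not a cube in $\bQ(\omega)$. There are then three choices of $\beta$. Cubing is injective on our sector, which contains only $O(\delta A^2 + A) = O(\delta A^2)$ points of $\cO$. So the required number is
\[ \frac13 E^*(A,3\cI) + \frac13 \sum_{k=1}^{2} E^*\left(\frac{A}{3},\, 3\cI - \frac{2\pi k}{3}\right) + O(\delta A^2). \]
Now apply \eqref{sieved}, noting that $(1 + \frac29)\frac{4\pi}{27}\fS = \kappa/2$. \qed

\subsection{Proof of Theorem \ref{asymp}}

Label the roots and define $A,B,Q$ as in Section \ref{upper}. The labelling is unique, since $r_j = -r_k$ would make the third root rational. Let $\phi \in (0,\pi/2]$ be the angle between $\theta$ and the real axis, and define $a,b,c$ by
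\[ |\theta| = X^a, \qquad |\theta|\phi = X^b, \qquad a+b+c = 1. \]
Fix a small $\ep > 0$, and let $\cT_\ep$ be the triangle of $(a,b)$ on which $a-b$, $b-c$ and $c$ are all at least $\ep$.

We first discard the cubics with $(a,b) \notin \cT_\ep$. By \eqref{mahler} we have $A\max\{1,|r_2|\}^2 \ll X$, so each $\theta$ admits $O((X/A)^{1/2})$ traces. The number of cubics belonging to $(A,B,Q)$ is therefore
\begin{equation} \label{refined}
\ll X \min\bigl\{1, (AB^2/X)^{1/2}\bigr\}.
\end{equation}
If $(a,b) \notin \cT_\ep$, then one of $A/B$, $AB^2/X$ and $X/(AB)$ is $O(X^\ep)$. Indeed, $B \asymp X^b$ unless $|\im\theta| \leq 1$, and in that case $AB^2/X \ll 1$. The first and third ratios are always $\gg 1$. So for fixed $A$ and $Q$, the sum of \eqref{refined} over these $B$ is $O(X(1+\ep\log X))$. For large $X$ we have discarded $O(\ep X(\log X)^3)$ cubics, with an absolute implied constant.

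Now take $\theta \in \Theta$ with $(a,b) \in \cT_\ep$. The estimates below are uniform in $\theta$. By Lemma \ref{three}, the abelian cubics $f_{t,\theta}$ correspond to the values of $r_2$ in one coset of $\bZ$. By \eqref{key} we need only consider $|r_2| \ll X^c$. In this range the identity $\theta = (r_0 - r_2) + \omega(r_1 - r_2)$ gives
\[ |r_0| \sim X^a, \qquad |r_1| \sim \frac{2}{\sqrt3} X^b. \]
The roots are thus in the right order, and the coefficients of $x^2$ and $x$ are $O(X^{1-\ep})$. So $H(f) \leq X$ is equivalent to $|r_0r_1r_2| \leq X$. The number of $r_2$ satisfying this is
\[ (\sqrt3 + o(1))X^c = (\sqrt3 + o(1)) \frac{X}{|\theta|^2\phi}. \]

To sum over $\theta$, put $\tau = (\log X)^{-1/2}$ and cut each of the four quadrants into cells
\[ R < |\theta| \leq (1+\tau)R, \qquad \psi < \phi \leq (1+\tau)\psi. \]
A cell meeting the region $(a,b) \in \cT_\ep$ has $X^{1/3} \ll R \leq X$ and $R\psi \gg X^{2\ep}$. Apply Proposition \ref{equi} at its two radii, with $\delta = \tau\psi$. As $\tau\log R \to \infty$, the number of points of $\Theta$ in the cell is $(\kappa + o(1))\log R$ times its area. The weight $X/(|\theta|^2\phi)$ varies by a factor $1+o(1)$ on each cell, and the cells have diameter $o(1)$ in the coordinates $(a,b)$. Hence the number of cubics with $(a,b) \in \cT_\ep$ is asymptotic to
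\[ 4\sqrt3\,\kappa X \iint \log R\, \frac{dR}{R}\,\frac{d\phi}{\phi} = 4\sqrt3\,\kappa X(\log X)^3 \iint_{\cT_\ep} a \,da\,db, \]
where $R = X^a$ and $\phi = X^{b-a}$.

Finally let $\ep \to 0$. The triangle $\cT_0$ has vertices $(1,0)$, $(\frac12,\frac12)$ and $(\frac13,\frac13)$. Its area is $\frac1{12}$ and its centroid has $a = \frac{11}{18}$. Therefore
\[ \lim_{X \to \infty} \frac{\N(X)}{X(\log X)^3} = 4\sqrt3 \cdot \frac{88\pi}{243}\,\fS \cdot \frac{11}{216} = \frac{484\sqrt3\,\pi}{6561}\,\fS, \]
which proves Theorem \ref{asymp}. \qed

\end{document}
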